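\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{t1}{Theorem 1}
\newtheorem*{t2}{Theorem 2}
\newtheorem*{t3}{Theorem 3}
\newtheorem*{t4}{Theorem 4}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Optimal Lieb-Thirring Inequalities for Jacobi Matrices]
{Optimal Lieb-Thirring Inequalities \\ for Jacobi Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

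\begin{abstract}
We show that the eigenvalues of a Jacobi matrix with off-diagonal entries $a_n\to1$ and
diagonal entries $b_n\to0$ obey
\[
\sum_{\abs E>2}(E^2-4)^p\le\sum_n\abs{b_n}^{2p}+2\sum_n(a_n-a_n^{-1})_+^{2p},
\qquad 0<p\le\tfrac12,
\]
and that no term on the right can be lowered. The case $p=\frac12$ strengthens the bounds of
Hundertmark-Simon and Laptev-Loss-Schimmer. We also obtain an optimal bound on the Szeg\H{o}
integral, and the best constant for moments of order $p\ge1$ on either side of $[-2,2]$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Consider the Jacobi matrix
\begin{equation}\label{1.1}
(Ju)(n)=a_{n-1}u(n-1)+b_nu(n)+a_nu(n+1)
\end{equation}
on $\ell^2(\bbZ_+)$, with $u(0)=0$, and let $W$ be the operator given by the same formula on
$\ell^2(\bbZ)$. We always assume $a_n>0$, $b_n\in\bbR$, and $a_n\to1$, $b_n\to0$ as
$\abs n\to\infty$. Outside $[-2,2]$, the spectrum then consists of simple eigenvalues
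$E_1^+>E_2^+>\dots>2$ and $E_1^-<E_2^-<\dots<-2$. A finite list is continued by the value
$\pm2$. We write
\[
s_j^\pm=[(E_j^\pm)^2-4]^{1/2},\qquad x_\pm=\max(\pm x,0).
\]
Unless we say otherwise, all statements apply to both $J$ and $W$.

Hundertmark and Simon \cite{HS} bounded $\sum_j(s_j^++s_j^-)$ by
$\sum\abs{b_n}+4\sum\abs{a_n-1}$. They conjectured the stronger inequality
\begin{equation}\label{1.2}
\sum_j(s_j^++s_j^-)\le\sum_n\abs{b_n}+4\sum_n(a_n-1)_+,
\end{equation}
which was proven by Laptev, Loss, and Schimmer \cite{LLS}. Our main goal is to find the
optimal dependence on the $a_n$.

\begin{t1}
We have
\begin{equation}\label{1.3}
\sum_j(s_j^++s_j^-)\le\sum_n\abs{b_n}+2\sum_n(a_n-a_n^{-1})_+ .
\end{equation}
If the right side is finite and nonzero, then equality holds for $W$ if and only if exactly
one of the numbers $b_n$, $a_n-1$ is nonzero.
\end{t1}

Since $2(a-a^{-1})=4(a-1)-2(a-1)^2/a$, this is strictly better than \eqref{1.2} as soon as
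some $a_n>1$, and the cost of a large $a_n$ is cut nearly in half. Moreover, any bound of the
form $\sum f(b_n)+\sum g(a_n)$ with $f(0)=g(1)=0$ must have $f(b)\ge\abs b$ and
$g(a)\ge2(a-a^{-1})_+$. So \eqref{1.3} is the smallest bound of this form.

The inequality \eqref{1.3} is the first in a sequence of inequalities. Let
$v_1^\pm\ge v_2^\pm\ge\dots$ list the positive numbers among all the $(b_n)_\pm$ and
$(a_n-a_n^{-1})_+$, with repetitions, followed by zeros if there are only finitely many.

\begin{t2}
For each sign and each $M=0,1,2,\dots$,
\begin{equation}\label{1.4}
\sum_{j>M}s_j^\pm\le\sum_{j>M}v_j^\pm .
\end{equation}
If $\varphi$ is continuous, concave, and nondecreasing on $[0,\infty)$ with $\varphi(0)=0$,
then
\begin{equation}\label{1.5}
\sum_j\varphi(s_j^\pm)\le\sum_n\varphi\bigl((b_n)_\pm\bigr)
+\sum_n\varphi\bigl((a_n-a_n^{-1})_+\bigr).
\end{equation}
In particular, for $0<p\le\frac12$,
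\begin{equation}\label{1.6}
\sum_{\abs E>2}(E^2-4)^p\le\sum_n\abs{b_n}^{2p}+2\sum_n(a_n-a_n^{-1})_+^{2p}.
\end{equation}
\end{t2}

These bounds are also optimal term by term, and \eqref{1.6} fails for $p>\frac12$, even with
an extra constant. By \cite[Theorem~3]{HS}, no translation invariant norm of the
perturbation controls the moments of order $p<\frac12$. There is no conflict with \eqref{1.6},
because $\ell^{2p}$ is only quasinormed in that range.

The bound of \cite{HS} was motivated by Nevai's conjecture that
$\sum(\abs{b_n}+\abs{a_n-1})<\infty$ implies finiteness of the Szeg\H{o} integral
\[
Z(J)=\frac1{2\pi}\int_{-2}^2\log\biggl(\frac{\sqrt{4-E^2}}{2\Ima m(E+i0)}\biggr)
\frac{dE}{\sqrt{4-E^2}},
\]
where $m(z)=\ip{\delta_1}{(J-z)^{-1}\delta_1}$. Killip and Simon \cite{KS} proved the
conjecture. They also showed that under its hypothesis, Case's sum rule
\begin{equation}\label{1.7}
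Z(J)=\sum_{j,\pm}\log\beta_j^\pm-\sum_n\log a_n
\end{equation}
holds, where $\beta_j^\pm\ge1$ is defined by $\abs{E_j^\pm}=\beta_j^\pm+1/\beta_j^\pm$.
Theorem~2 gives the optimal quantitative form of their result.

\begin{t3}
If $\sum_n(\abs{b_n}+\abs{a_n-1})<\infty$, then
\begin{equation}\label{1.8}
Z(J)\le\sum_n\arsinh\bigl(\tfrac12\abs{b_n}\bigr)+\sum_n\abs{\log a_n}.
\end{equation}
\end{t3}

To discuss higher moments, let $L_{p,1}$ be the best constant in the Lieb-Thirring
inequality \cite{LT}
\begin{equation}\label{1.9}
\Tr\Bigl(-\frac{d^2}{dx^2}-Q\Bigr)_-^p\le L_{p,1}\int_\bbR Q(x)^{p+1/2}\,dx,\qquad Q\ge0 .
\end{equation}

\begin{t4}
For each sign and each $p\ge1$,
\begin{equation}\label{1.10}
\sum_j(\abs{E_j^\pm}-2)^p\le3^{p-1/2}L_{p,1}
\sum_n\bigl[(b_n)_\pm^{p+1/2}+2(a_n-1)_+^{p+1/2}\bigr],
\end{equation}
and the constant $3^{p-1/2}L_{p,1}$ is best possible.
\end{t4}

The proof uses only the definition of $L_{p,1}$, but the value is known. With
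$L_{p,1}^{c\ell}=\Gamma(p+1)/(2\sqrt\pi\,\Gamma(p+\frac32))$,
\begin{equation}\label{1.11}
L_{p,1}=\begin{cases}
2\Bigl(\dfrac{p-1/2}{p+1/2}\Bigr)^{p-1/2}L_{p,1}^{c\ell}, & \frac12<p<\frac32,\\[2mm]
L_{p,1}^{c\ell}, & p\ge\frac32 .
\end{cases}
\end{equation}
The second line is due to Lieb-Thirring \cite{LT} and Aizenman-Lieb \cite{AL}. The first
comes from recent preprints of Read-Schulz \cite{RS} for $p=1$ and OpenAI \cite{OAI} for
the whole interval. At $p=\frac12$, Weidl \cite{We} proved \eqref{1.9}, and Hundertmark,
Lieb, and Thomas \cite{HLT} found that $L_{1/2,1}=\frac12$. For continuum substitutes when
$p<\frac12$, see Netrusov-Weidl \cite{NW}.

Adding the two signs in \eqref{1.10} gives \cite[Theorem~2]{HS} with $L_{p,1}$ in place of
$2L_{p,1}^{c\ell}$. Sahovic \cite{Sah} had reached $(\pi/\sqrt3)L_{p,1}^{c\ell}$ for $p\ge1$.
Bounds with other functions of $E$ on the left, which are better for large coupling, appear
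in \cite{KS,Sch,LLS}. Among them is the sharp bound of order $\frac32$ in \cite{KS}, which
weights the $a$'s and $b$'s differently from \eqref{1.10}.

The optimality in Theorem~4 refers to each sign separately and to the class of all Jacobi
matrices. We do not determine the best constant for $\frac12<p<1$. Example~\ref{E4.4} shows
that it exceeds $3^{p-1/2}L_{p,1}$ when $p$ is close to $\frac12$.

In \cite{HS,LLS}, an entry $a_n>1$ is moved to the diagonal by an operator inequality, which
loses something. We use an identity instead. A new site is inserted in the middle of each
bond and given the potential $a_n-a_n^{-1}$. This potential does not depend on the energy.
The two half-bonds do, but monotonically, and monotonicity is all that the method of
\cite{HLT} needs.

Section~\ref{S2} sets up that method for chains with variable bonds. Section~\ref{S3}
contains the identity and the proofs of Theorems~1--3. Section~\ref{S4} has the examples
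behind the optimality statements. Section~\ref{S5} proves \eqref{1.10} by a separate
argument, a nonlinear interpolation from the lattice to the line.

\section{Bounds for Chains with Variable Bonds}\label{S2}

We work with real sequences and begin with a standard reduction.

\begin{proposition}\label{P2.1}
It is enough to prove \eqref{1.4}, \eqref{1.5}, and \eqref{1.10} for $W$ and the sign $+$.
\end{proposition}

\begin{proof}
Given $J$, put $a_n=1$ and $b_n=0$ for $n\le0$. Then $J$ is a compression of $W$, so
$\abs{E_j^\pm(J)}\le\abs{E_j^\pm(W)}$ by the min-max principle, while the right sides are
unchanged. Conjugation by $(-1)^n$ takes $W(\{a_n\},\{b_n\})$ to $-W(\{a_n\},\{-b_n\})$,
which exchanges the two signs.
\end{proof}

For a compact operator $A\ge0$, let $e_1(A)\ge e_2(A)\ge\cdots$ be its eigenvalues. Ky Fan's
principle says that
\begin{equation}\label{2.1}
S_n(A):=\sum_{j=1}^ne_j(A)
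=\sup\Bigl\{\sum_{j=1}^n\ip{\psi_j}{A\psi_j}:\psi_1,\dots,\psi_n\text{ orthonormal}\Bigr\}.
\end{equation}

By a \emph{chain} we mean a family of strictly decreasing functions
$\rho_k:[0,\infty)\to(0,1]$, $k\in\bbZ$, with $\rho_k(0)=1$ and $\sup_k\rho_k(s)<1$ for every
$s>0$. For $s>0$, define a bounded operator $T_s$ on $\ell^2(\bbZ)$ by
\begin{equation}\label{2.2}
\ip w{T_sw}=s\sum_k\frac{(w_{k+1}-\rho_k(s)w_k)^2}{1-\rho_k(s)^2}.
\end{equation}
For $s\ge0$, let $C_s$ be the symmetric matrix with $C_s(k,k)=1$ and
\[
C_s(k,l)=\rho_k(s)\rho_{k+1}(s)\cdots\rho_{l-1}(s),\qquad k<l.
\]

\begin{proposition}\label{P2.2}
For $s>0$, the operator $T_s$ is positive and invertible, and $T_s^{-1}=s^{-1}C_s$.
\end{proposition}

\begin{proof}
Let $(Rw)_{k+1}=\rho_k(s)w_k$, so that $\|R\|<1$, and let $F=1-R$. Then
$T_s=sF^*(1-RR^*)^{-1}F$. The geometric series gives $C_s=F^{-1}+(F^*)^{-1}-1$. Hence
$FC_sF^*=F^*+F-FF^*=1-RR^*$, which is the claim.
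\end{proof}

Fix a diagonal matrix $U\ge0$ with $\Tr U<\infty$, and put $L_s=U^{1/2}C_sU^{1/2}$.

\begin{proposition}\label{P2.3}
Each $L_s$ is nonnegative with $\Tr L_s=\Tr U$. If $s\ge t\ge0$, then $S_n(L_s)\le S_n(L_t)$
for all $n$. If $s>t$ and $U$ has rank at least two, then $S_1(L_s)<S_1(L_t)$.
\end{proposition}

{\it Remark.} The monotonicity goes back to \cite{HLT}, and a version with variable $\rho_k$
is in the proof of \cite[Proposition~2.7]{HS}. The averaging argument below is that of
\cite{HLW,LLS}.

\begin{proof}
Take random signs $\sigma_k$ such that $\sigma_0=1$ and the products $\sigma_k\sigma_{k+1}$
are independent with means $\rho_k(s)/\rho_k(t)$. Let $\Sigma$ be the diagonal unitary with
entries $\sigma_k$. Comparing matrix elements, we find
\[
L_s=\bbE[\Sigma L_t\Sigma].
\]
The operator $L_0$ has entries $U_k^{1/2}U_l^{1/2}$ and is nonnegative, so the case $t=0$
shows that $L_s\ge0$. The diagonal of $L_s$ is that of $U$, which gives the trace. The
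inequality for $S_n$ now follows from \eqref{2.1}.

The entries $L_s(k,l)$ are nonnegative, and they are positive when $U_kU_l>0$. Thus $L_s$
has a top eigenvector $\psi\ge0$ which is positive wherever $U_k>0$. If $s>t$, then
$L_t(k,l)>L_s(k,l)$ whenever $k\ne l$ and $U_kU_l>0$. So
$\ip\psi{L_t\psi}>\ip\psi{L_s\psi}$ when the rank is at least two.
\end{proof}

\begin{theorem}\label{T2.4}
Let $s_1\ge s_2\ge\dots\ge0$. Suppose that whenever $s_j>0$, there is a $j$-dimensional
subspace on which $\ip w{T_{s_j}w}\le\ip w{Uw}$. Then
\begin{equation}\label{2.3}
s_j\le e_j(L_{s_j})\quad\text{for all }j,\qquad\text{and}\qquad\sum_js_j\le\Tr U .
\end{equation}
The last inequality is strict if $s_1>s_2$ and $U$ has rank at least two.
\end{theorem}

\begin{proof} (Following \cite{HLT})
Let $s=s_j>0$. By the hypothesis and the min-max principle,
$e_j(T_s^{-1/2}UT_s^{-1/2})\ge1$. This operator has the same nonzero eigenvalues as
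$U^{1/2}T_s^{-1}U^{1/2}=s^{-1}L_s$. This proves the first claim, which is trivial when
$s_j=0$. Writing $e_j=S_j-S_{j-1}$ and regrouping, we get
\[
\sum_{j=1}^Ns_j\le\sum_{j=1}^Ne_j(L_{s_j})
=S_N(L_{s_{N+1}})-\sum_{j=1}^N\bigl[S_j(L_{s_{j+1}})-S_j(L_{s_j})\bigr].
\]
By Proposition~\ref{P2.3}, the first term on the right is at most $\Tr U$ and every bracket
is nonnegative. Under the extra hypotheses, the first bracket is positive. Now let
$N\to\infty$.
\end{proof}

\section{Bounds for Jacobi Matrices}\label{S3}

We attach a chain to $W$. Its even sites are the original sites, and its odd sites are the
midpoints of the bonds. For $s\ge0$, put
\[
E=\sqrt{s^2+4},\qquad d_n=E+2a_n,\qquad g_n=\sqrt{a_n^2+a_nE+1},
\]
so that $d_n^2-s^2=4g_n^2$, and define
\begin{equation}\label{3.1}
\rho_{2n}(s)=\rho_{2n+1}(s)=\Bigl(\frac{d_n-s}{d_n+s}\Bigr)^{1/2}.
\end{equation}
For $s>0$, the ratio $d_n/s=\sqrt{1+4/s^2}+2a_n/s$ exceeds $1$, is bounded in $n$, and is
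strictly decreasing in $s$. Hence \eqref{3.1} is a chain.

Let $V$ be the diagonal matrix with entries
\begin{equation}\label{3.2}
V_{2n}=b_n,\qquad V_{2n+1}=a_n-a_n^{-1}.
\end{equation}
Finally, define an injective linear map $I_s$ on $\ell^2(\bbZ)$ by
\[
(I_su)_{2n}=u(n),\qquad(I_su)_{2n+1}=\frac{a_n}{g_n}\,\bigl(u(n)+u(n+1)\bigr).
\]
The key fact is the following identity.

\begin{proposition}\label{P3.1}
For $s>0$, $u\in\ell^2(\bbZ)$, and $w=I_su$,
\begin{equation}\label{3.3}
\ip u{(E-W)u}=\ip w{(T_s-V)w}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $n$ and drop it from $a_n,d_n,g_n$. Write $\rho=\rho_{2n}(s)$ and
$(x,z,y)=(w_{2n},w_{2n+1},w_{2n+2})$. Since $s/(1-\rho^2)=(d+s)/2$ and $(d+s)\rho=2g$,
\[
s\,\frac{(z-\rho x)^2}{1-\rho^2}=\frac{d+s}2\,z^2-2gxz+\frac{d-s}2\,x^2 .
\]
Add the corresponding formula for the pair $(z,y)$ and subtract $(a-a^{-1})z^2$. Because
$d-(a-a^{-1})=g^2/a$, the result is
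\begin{align*}
&\frac d2(x^2+y^2)+\frac{g^2}a\,z^2-2gz(x+y)+\frac s2(y^2-x^2)\\
&\qquad=\frac E2(x^2+y^2)-2axy+\frac1a\bigl(gz-a(x+y)\bigr)^2+\frac s2(y^2-x^2).
\end{align*}
The square vanishes by the definition of $I_s$. When we sum over $n$, the last term
telescopes to zero. Subtracting $\sum b_nu(n)^2$ gives \eqref{3.3}.
\end{proof}

{\it Remark.} One may view $T_s-V$ as a line carrying point interactions of strengths
$V_k$, at spacings that depend on the energy. The passage between point interactions and
Jacobi matrices is classical; see \cite[Chapter~III.2]{AGHH}. What matters here is that the
strengths \eqref{3.2} do not depend on $s$.

\begin{proof}[Proof of Theorem~2]
By Proposition~\ref{P2.1}, we consider $W$ and the sign $+$, which we omit. The positive
entries of $V$ are the nonzero $v_j$. To prove \eqref{1.4}, we may assume $\sum v_j<\infty$.
Let $K$ be a set of $M$ sites carrying the $M$ largest entries of $V_+$. Let $U$ be $V_+$
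with these entries replaced by zero. Then $\Tr U=\sum_{j>M}v_j$.

Suppose $s=s_{j+M}>0$, so that $E=E_{j+M}$. On the span of the first $j+M$ eigenvectors of
$W$, we have $\ip u{(E-W)u}\le0$. The $M$ linear conditions $(I_su)_k=0$, $k\in K$, leave a
subspace of dimension at least $j$. For $u$ in this subspace and $w=I_su$, \eqref{3.3} gives
\[
\ip w{T_sw}\le\ip w{Vw}\le\ip w{Uw}.
\]
Theorem~\ref{T2.4}, applied to the sequence $\{s_{j+M}\}_{j\ge1}$, now yields \eqref{1.4}.

Next, fix $t>0$ and let $M$ be the number of $v_j$ that exceed $t$. By \eqref{1.4},
\begin{equation}\label{3.4}
\sum_j\min(s_j,t)\le Mt+\sum_{j>M}s_j\le Mt+\sum_{j>M}v_j=\sum_j\min(v_j,t).
\end{equation}
Every $\varphi$ as in the theorem has the form
\[
\varphi(x)=\alpha x+\int_{(0,\infty)}\min(x,t)\,d\nu(t),
\]
where $\alpha=\varphi'(\infty)\ge0$ and $\nu=-\varphi''$ is a positive measure. So
\eqref{1.5} follows from \eqref{3.4} and the case $M=0$ of \eqref{1.4}. Taking
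$\varphi(x)=x^{2p}$ and adding the two signs gives \eqref{1.6}.
\end{proof}

\begin{proof}[Proof of Theorem~1]
The inequality is \eqref{1.6} with $p=\frac12$. Example~\ref{E4.1} shows that equality holds
in the stated cases.

Conversely, suppose that equality holds for $W$, with a finite nonzero right side. Then
equality holds in \eqref{1.4} for $M=0$ and both signs. By the symmetry in
Proposition~\ref{P2.1}, we may assume that $U=V_+$ is nonzero. Thus $\sum s_j^+=\Tr U>0$.
Eigenvalues are simple, so $s_1^+>s_2^+$, and Theorem~\ref{T2.4} forces $U$ to have a single
nonzero entry $U_k$. Then every $L_s$ has rank one and norm $U_k$. By \eqref{2.3},
$s_2^+=0$, and so $s:=s_1^+=U_k$. In particular $\|s^{-1}L_s\|=1$, which means that
$T_s-U\ge0$.

Let $u$ be the eigenvector for $E_1^+$ and let $w=I_su$. By \eqref{3.3},
\[
0=\ip w{(T_s-U)w}+\ip w{V_-w},
\]
so both terms vanish. Hence $w=s^{-1}C_sUw$ is a nonzero multiple of the $k$th column of
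$C_s$, which has no zero entry. It follows that $V_-=0$. Therefore $V$ has exactly one
nonzero entry, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~3]
Take $\varphi(x)=\arsinh(x/2)$, so that $\varphi(\beta-\beta^{-1})=\log\beta$ for
$\beta\ge1$. Since $s_j^\pm=\beta_j^\pm-1/\beta_j^\pm$, \eqref{1.5} gives
\[
\sum_{j,\pm}\log\beta_j^\pm\le\sum_n\arsinh\bigl(\tfrac12\abs{b_n}\bigr)+2\sum_n(\log a_n)_+ .
\]
Insert this in \eqref{1.7} and use $2x_+-x=\abs x$.
\end{proof}

\section{Examples}\label{S4}

\begin{example}\label{E4.1}
These are the two test cases of \cite[Section~4]{HS}. Let $W$ have $b_0=b>0$, with all other
parameters free (that is, $a_n=1$ and $b_n=0$). If $\beta>1$ solves $\beta-\beta^{-1}=b$,
then $\beta^{-\abs n}$ is an eigenvector with eigenvalue $\beta+\beta^{-1}$. So $s_1^+=b$.
By symmetry, $s_1^-=\abs b$ when $b<0$.

Now let $a_0=a>1$, with all other parameters free. The sequence equal to $a^n$ for $n\le0$
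and to $a^{1-n}$ for $n\ge1$ is an eigenvector with eigenvalue $a+a^{-1}$. So
$s_1^+=s_1^-=a-a^{-1}$.

By \eqref{1.4} with $M=0$, there are no other eigenvalues outside $[-2,2]$. In both cases,
equality holds in \eqref{1.3}--\eqref{1.6}.
\end{example}

\begin{example}\label{E4.2}
Prescribe the values of finitely many parameters $a_n$, $b_n$, and leave the rest free. Move
the prescribed entries far from one another and, in the case of $J$, far from the boundary.
Using truncations of the eigenvectors in Example~\ref{E4.1} as trial vectors, we get
$\liminf s_j^\pm\ge v_j^\pm$ for every $j$. By \eqref{1.4}, it follows that
$s_j^\pm\to v_j^\pm$, and that $s_j^\pm=0$ whenever $v_j^\pm=0$.

Thus the left sides of \eqref{1.3}--\eqref{1.6} converge to the right sides, whatever values
were prescribed. By \eqref{1.7}, the same is true of \eqref{1.8}. Prescribing a single entry
shows that in each of \eqref{1.3}, \eqref{1.5}, \eqref{1.6}, and \eqref{1.8}, the functions
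of $a_n$ and $b_n$ on the right cannot be lowered at any point.
\end{example}

\begin{example}[Optimality in Theorem~4]\label{E4.3}
We use a continuum limit in which both $a_n$ and $b_n$ vary, as Schimmer does in \cite{Sch}.
Let $Q\ge0$ be continuous, compactly supported, and not identically zero. Set
\[
b_n=a_n-1=\tfrac13h^2Q(nh).
\]
If $f\in C_0^\infty(\bbR)$ and $u(n)=h^{1/2}f(nh)$, then as $h\downarrow0$,
\[
\|u\|^2\to\int f^2,\qquad h^{-2}\ip u{(W-2)u}\to\int\bigl(Qf^2-(f')^2\bigr).
\]
The min-max principle and Fatou's lemma give
\[
\liminf_{h\downarrow0}\,h^{-2p}\sum_j(E_j^+-2)^p\ge\Tr\Bigl(-\frac{d^2}{dx^2}-Q\Bigr)_-^p>0 .
\]
On the other hand,
\[
h^{-2p}\,3^{p-1/2}\sum_n\bigl[b_n^{p+1/2}+2(a_n-1)^{p+1/2}\bigr]\to\int Q^{p+1/2}.
\]
By density, potentials of this kind suffice to compute $L_{p,1}$. So the constant in
\eqref{1.10} cannot be reduced. For $J$, shift the index by integers $n_h$ with
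$hn_h\to\infty$.

In this example, the left side of \eqref{1.6} is at least of order $h^{2p}$, and the right
side is $O(h^{4p-1})$. Hence \eqref{1.6} fails, with any constant, when $p>\frac12$.
\end{example}

\begin{example}\label{E4.4}
Let $p=\frac12+\varepsilon$, and take $b=4\sqrt{\varepsilon(1+\varepsilon)}$ in
Example~\ref{E4.1}. Then $E_1^+-2=4\varepsilon$, and
\[
\frac{(E_1^+-2)^p}{b^{p+1/2}}
=\tfrac12\,\varepsilon^{\varepsilon/2}(1+\varepsilon)^{-(1+\varepsilon)/2}
=\tfrac12\,\varepsilon^{\varepsilon/2}\bigl(1+O(\varepsilon)\bigr).
\]
By \eqref{1.11}, $3^{p-1/2}L_{p,1}=\frac12\varepsilon^\varepsilon(1+O(\varepsilon))$, which is
smaller for small $\varepsilon>0$. So \eqref{1.10} does not extend to all $p>\frac12$.
\end{example}

\section{Bounds on Higher Moments}\label{S5}

We will collect $N$ eigenvectors into one sequence with values in $\bbR^N$ and join its
consecutive values by paths. Straight lines alone do not give the best constant. When two
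consecutive values are far apart, we pass through the origin instead.

\begin{lemma}\label{L5.1}
Let $1\le r\le3$, $x,y\in\bbR^N$, and $\tau=(x\cdot y)_+$. There is a continuous, piecewise
linear path $\Phi$ from $x$ to $y$, defined on an interval of length $1$ or $3$, such that
\begin{align}
\int\abs{\Phi'}^2&\le\abs x^2+\abs y^2-2\tau,\label{5.1}\\
\int\Phi\Phi^T&\le\tfrac12(xx^T+yy^T)\quad\text{as $N\times N$ matrices},\label{5.2}\\
\int\abs\Phi^{2r}&\ge\tfrac16\bigl(\abs x^{2r}+\abs y^{2r}\bigr)+\tfrac23\tau^r.\label{5.3}
\end{align}
\end{lemma}

\begin{proof}
{\bf Case 1.} $6\tau\le\abs x^2+\abs y^2$. Go linearly from $x$ to $0$ in time $\frac32$, and
then from $0$ to $y$ in time $\frac32$. Then $\int\abs{\Phi'}^2=\frac23(\abs x^2+\abs y^2)$,
which gives \eqref{5.1}, and \eqref{5.2} is an equality.

Put $P=\abs x^{2r}+\abs y^{2r}$. By convexity, $\tau^r\le3^{-r}P/2$. Since $2r+1\le3^r$ and
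$2r+1\le7$,
\[
\frac P6+\frac23\tau^r\le\Bigl(\frac76+\frac13\Bigr)\frac P{2r+1}
=\frac{3P}{2(2r+1)}=\int\abs\Phi^{2r}.
\]

\smallskip
{\bf Case 2.} $6\tau>\abs x^2+\abs y^2$. Go linearly from $x$ to $y$ in time $1$. Then
\eqref{5.1} is an equality, and the two sides of \eqref{5.2} differ by
$\frac16(x-y)(x-y)^T$.

For \eqref{5.3}, we may assume $x\ne y$. After scaling, $x=c+\delta e$ and $y=c-\delta e$,
where $\abs c=\abs e=1$ and $\delta>0$. Then $\tau=1-\delta^2$, and the case hypothesis reads
$\delta^2<\frac12$. Define
\[
G(\xi)=\tfrac12\bigl(\abs{c+\xi e}^{2r}+\abs{c-\xi e}^{2r}\bigr),\qquad
\Lambda(G)=\tfrac23G(0)+\tfrac13G(\delta)-\frac1\delta\int_0^\delta G .
\]
The inequality \eqref{5.3} becomes
\begin{equation}\label{5.4}
\Lambda(G)\le\tfrac23\bigl[1-(1-\delta^2)^r\bigr].
\end{equation}
The functional $\Lambda$ is the error in Simpson's rule, and it annihilates $1$ and $\xi^2$.
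For every smooth even function $G$, Taylor's formula therefore gives
\begin{equation}\label{5.5}
\Lambda(G)=\int_0^\delta\frac{(\delta-\xi)^3(\delta+3\xi)}{72\,\delta}\,G^{(4)}(\xi)\,d\xi .
\end{equation}

We claim that
\begin{equation}\label{5.6}
G^{(4)}(\xi)\le120\,r(1+\xi^2),\qquad0\le\xi\le\delta .
\end{equation}
Let $Y(\xi)=\abs{c+\xi e}^2$ and $\omega=(e\cdot(c+\xi e))^2/Y\in[0,1]$. Then
\[
(Y^r)^{(4)}=4r(r-1)Y^{r-2}\bigl[3+12(r-2)\omega+4(r-2)(r-3)\omega^2\bigr].
\]
The mean of $Y(\xi)$ and $Y(-\xi)$ is $1+\xi^2$.

If $2\le r\le3$, the bracket is at most $15$ and $4r(r-1)\le8r$. By concavity, the mean of
$Y(\pm\xi)^{r-2}$ is at most $(1+\xi^2)^{r-2}\le1+\xi^2$. This gives \eqref{5.6}.

If $1\le r<2$, the bracket is at most $3$ and $4r(r-1)\le4r$. One of $Y(\pm\xi)$ is at least
$1$, and both are at least $(1-\delta)^2>\frac1{12}$. So the mean of $Y(\pm\xi)^{r-2}$ is at
most $\frac{13}2$, and \eqref{5.6} holds again.

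The kernel in \eqref{5.5} is nonnegative, and the right side of \eqref{5.6} is the fourth
derivative of $5r\xi^4+\frac r3\xi^6$. Thus
\[
\Lambda(G)\le\Lambda\bigl(5r\xi^4+\tfrac r3\xi^6\bigr)
=\tfrac23r\bigl(\delta^4+\tfrac2{21}\delta^6\bigr).
\]
Finally, $1-(1-\delta^2)^r$ is concave in $r$ and vanishes at $r=0$, so
\[
1-(1-\delta^2)^r\ge\tfrac r3\bigl[1-(1-\delta^2)^3\bigr]
=r\bigl(\delta^2-\delta^4+\tfrac13\delta^6\bigr).
\]
Since $\delta^2-\delta^4\ge\delta^4$, this proves \eqref{5.4}.
\end{proof}

The remaining step is a form of the duality between eigenvalue bounds and kinetic energy
bounds, due to Lieb-Thirring \cite{LT} for $p=1$; see Lions-Paul \cite{LP} for Schatten
norms.

\begin{proof}[Proof of Theorem~4]
Optimality was shown in Example~\ref{E4.3}. By Proposition~\ref{P2.1}, we consider $W$ and
the sign $+$. Let $q=p+\frac12$ and $r=q/(q-1)$, so that $1<r\le3$. We may assume that
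\[
A:=\sum_n\Bigl[\tfrac13\bigl(3(b_n)_+\bigr)^q+\tfrac23\bigl(3(a_n-1)_+\bigr)^q\Bigr]
=3^{q-1}\sum_n\bigl[(b_n)_+^q+2(a_n-1)_+^q\bigr]
\]
is finite. Let $u_1,\dots,u_N$ be real orthonormal eigenvectors with eigenvalues
$2+\lambda_j>2$, and let $S=\sum_{j=1}^N\lambda_j^p$. It suffices to show that
$S\le L_{p,1}A$.

Define
\[
x_n=\bigl(\lambda_j^{(p-1)/2}u_j(n)\bigr)_{j=1}^N\in\bbR^N,\qquad
\tau_n=(x_n\cdot x_{n+1})_+ .
\]
Join each $x_n$ to $x_{n+1}$ by the path of Lemma~\ref{L5.1}, and concatenate these paths.
We obtain $\Phi\in H^1(\bbR;\bbR^N)$ with
\begin{gather}
\int\abs{\Phi'}^2\le2\sum_n\bigl(\abs{x_n}^2-\tau_n\bigr),\qquad
\int\abs\Phi^{2r}\ge\sum_n\bigl(\tfrac13\abs{x_n}^{2r}+\tfrac23\tau_n^r\bigr),\label{5.7}\\
\int\Phi\Phi^T\le\sum_nx_nx_n^T=\operatorname{diag}(\lambda_j^{p-1}).\label{5.8}
\end{gather}
Since $a_n>0$, we have $a_n\,x_n\cdot x_{n+1}\le\tau_n+(a_n-1)_+\tau_n$. Therefore
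\begin{align*}
S&=\sum_j\lambda_j^{p-1}\ip{u_j}{(W-2)u_j}\\
&\le\sum_n\bigl[(b_n)_+\abs{x_n}^2+2(a_n-1)_+\tau_n\bigr]-2\sum_n\bigl(\abs{x_n}^2-\tau_n\bigr)\\
&\le A^{1/q}\|\Phi\|_{2r}^2-\int\abs{\Phi'}^2 .
\end{align*}
The last step uses H\"older's inequality with the weights $\frac13$, $\frac23$, and then
\eqref{5.7}.

Put $Q=A^{1/q}(\abs\Phi/\|\Phi\|_{2r})^{2r-2}$. Then $\int Q^q=A$ and
$\int Q\abs\Phi^2=A^{1/q}\|\Phi\|_{2r}^2$. Let $H=-d^2/dx^2-Q$. Let
$\gamma=\sum_j\ip{\Phi_j}{\cdot\,}\Phi_j$ on $L^2(\bbR)$, where the $\Phi_j$ are the
components of $\Phi$. H\"older's inequality for Schatten norms, with $1/p+1/p'=1$, gives
\[
S\le\int\bigl(Q\abs\Phi^2-\abs{\Phi'}^2\bigr)\le\Tr(H_-\gamma)\le\|H_-\|_p\,\|\gamma\|_{p'} .
\]
The nonzero eigenvalues of $\gamma$ are those of the Gram matrix $\int\Phi\Phi^T$. By
\eqref{5.8}, $\|\gamma\|_{p'}\le S^{1-1/p}$; for $p=1$, this reads $\|\gamma\|\le1$. Hence,
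by \eqref{1.9},
\[
S\le\Tr H_-^p\le L_{p,1}\int Q^q=L_{p,1}A .\qedhere
\]
\end{proof}

\end{document}
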